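# Prime twists of a genus one quartic: a second descent by quadratic reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under two standard conjectures on ranks, Kazalicki proved that the proportion of signed primes $d$ for which $dy^2=(x^2-x-3)(x^2+2x-12)$ has a rational point lies asymptotically between $43/256$ and $46/256$. We give a short proof that can be checked by hand. Governing fields for the Cassels–Tate pairing are replaced by one norm computation in $\mathbb Q(\sqrt p)$.

## 1. Introduction

Put $q_1=x^2-x-3$ and $q_2=x^2+2x-12$, and let
$$H^d:\ dy^2=q_1(x)q_2(x),\qquad E^d:\ y^2=x(x+d)(x+27d).$$
Let $S(X)$ be the set of $d=\pm p$, with $p<X$ prime, such that $H^d(\mathbb Q)\ne\emptyset$. These are the curves studied in [K], up to translating $x$ on $E^d$. (The abstract of the arXiv version misprints the quartic.)

The density argument of [K] uses two hypotheses, its Conjectures 1 and 2.

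- **(R)** The signed primes $d$ with $\operatorname{rank}E^d(\mathbb Q)\ge2$ have density zero.
- **(P)** $(-1)^{\operatorname{rank}E^d(\mathbb Q)}$ is the root number of $E^d$.

**Theorem A** (Kazalicki [K, Corollary 1.6]). *Assume (R), and (P) for all signed primes $d$. Then*
$$\frac{43}{256}+o(1)\le\frac{\#S(X)}{2\pi(X)}\le\frac{46}{256}+o(1).$$

We deduce this from an explicit criterion. For $p\equiv1\pmod{24}$ with $\left(\frac{13}p\right)=1$, define
$$\alpha=\left(\frac{4+\sqrt{13}}p\right),\qquad \beta=\left(\frac{3+\sqrt{13}}p\right),\qquad \gamma=\left(\frac{1+3\sqrt3}p\right).$$
These symbols do not depend on the square roots chosen in $\mathbb F_p$, since the norms $3,-4,-26$ are squares modulo $p$.

**Theorem B.** *Let $d=\pm p$ with $p\nmid78$ prime. If $\left(\frac{13}p\right)=-1$, then $H^d(\mathbb Q)=\emptyset$. If $\left(\frac{13}p\right)=1$, the following hold, with congruences taken modulo $24$.*

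1. *If $d=p\equiv5,7,11$, or $d=-p$ with $p\equiv5,7$, then (P) implies $H^d(\mathbb Q)\ne\emptyset$.*
2. *If $p\equiv1$, then $H^d(\mathbb Q)\neq\emptyset$ requires*
$$\alpha=\beta=1\ \text{ when } d=p,\qquad\qquad \alpha=1\ \text{ when } d=-p.\tag{$*$}$$
*Conversely, $(*)$, $\gamma=-1$ and (P) together imply $H^d(\mathbb Q)\ne\emptyset$.*
3. *If $d=-p$ with $p\equiv11$, then $H^d(\mathbb Q)=\emptyset$.*
4. *In all other cases, (P) and $H^d(\mathbb Q)\ne\emptyset$ imply $\operatorname{rank}E^d(\mathbb Q)\ge2$.*

In §7 we also recover the other two main statements of [K], its Theorem 1.1 and Corollary 1.2.

**Previous work.** The only earlier proof that I know is the one in [K]. It uses local root number tables, the strict and relaxed Selmer groups of Mazur and Rubin, and Magma computations with auxiliary quartics. It then evaluates six Cassels–Tate pairings by Smith's theorem on governing fields [Sm]. For other families, second descents have been carried out with explicit pairing formulas and Rédei symbols, as in [X], or by computing the whole 2-Selmer group over $\mathbb Q(\sqrt p)$ using units and Rédei reciprocity [EHT, ETT].

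**What is new.** The results are Kazalicki's, and the contribution here is the proof. Its main step is Lemma 3, which gives an explicit homomorphism on the Selmer group that kills the classes of rational points. The homomorphism is defined by halving points of the fixed curve $E^{\pm1}$ modulo $p$.

For Theorems A and B we compute no Cassels–Tate pairing, no root number and no Selmer group over an extension field. We use classical 2-descent, quadratic reciprocity, and two general theorems that [K] also uses: Chebotarev's theorem and the 2-parity theorem. The latter serves only to restate (P).

The idea of passing to $\mathbb Q(\sqrt p)$ appears in [EHT, ETT]. The link between points on twisted quartics and traces is in Çiperiani–Ozman [CO]. The argument of §5 is of the classical Lind–Reichardt type.

## 2. The descent map

Let $(e_1,e_2,e_3)=(0,1,27)$ and $T_i=(-e_id,0)$. We use the following standard facts, valid for any nonzero integer $d$ (see [Si, Chapter X] and [Kn, Chapter IV]). Let $k$ be a field in which $78d\neq0$.

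- **(D1)** The maps $\delta_i:E^d(k)\to k^\times/k^{\times2}$, $(x,y)\mapsto x+e_id$, are homomorphisms. They satisfy $\delta_1\delta_2\delta_3=1$, which defines $\delta_i(T_i)$. The kernel of $\delta=(\delta_1,\delta_2)$ is $2E^d(k)$.
- **(D2)** Over a number field or a completion of one, $\delta_1$ has even valuation at primes not dividing $3d$, and $\delta_2$ has even valuation at primes not dividing $26d$. At primes not dividing $78d$, the map $\delta$ commutes with reduction.
- **(D3)** The group $\delta E^d(\mathbb Q_\ell)$ has order $4$ for odd $\ell$, and order $8$ for $\ell=2$.
- **(D4)** Suppose $P=(x,y)\in E^d(k)$ and $(x,\,x+d,\,x+27d)=(r^2,s^2,t^2)$ with $r,s,t\in k$. Then $P=2R$ for some $R\in E^d(k)$ with abscissa $x+rs+rt+st$. Hence
$$\delta R=\big((r+s)(r+t),\ (s+r)(s+t)\big).$$

From now on $d=\pm p$ with $p\nmid78$ prime. The 2-Selmer group consists of the pairs of rational square classes that lie in $\delta E^d(\mathbb Q_v)$ for every place $v$. We represent square classes by squarefree integers. Since
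$$\delta T_1=(3,d),\qquad \delta T_2=(-d,-26),$$
the Selmer group is $\langle\delta T_1,\delta T_2\rangle\oplus V_d$, where $V_d$ is its subgroup of pairs prime to $p$. Put $W_d=V_d\cap\delta E^d(\mathbb Q)$. Then
$$\dim_{\mathbb F_2} W_d=\operatorname{rank}E^d(\mathbb Q).$$

The 2-parity theorem [M] says that an elliptic curve $E/\mathbb Q$ has root number $(-1)^{\dim\operatorname{Sel}_2(E)-\dim E(\mathbb Q)[2]}$. So (P) is equivalent to
$$\dim W_d\equiv\dim V_d\pmod 2.\tag{1}$$

**Lemma 1.** *Let $h=(1,13)$. Then $H^d(\mathbb Q)\ne\emptyset$ if and only if $h\in W_d$.*

*Proof.* We have $h\in W_d$ exactly when
$$x_0=(u_1/t)^2,\qquad x_0+d=13(u_2/t)^2,\qquad x_0+27d=13(u_3/t)^2$$
has a rational solution with $t\neq0$. Eliminating $x_0$ gives
$$2u_1^2+u_3^2=27u_2^2,\qquad 13u_2^2-u_1^2=dt^2.$$
The first equation is a conic, parametrized by
$$(u_1,u_2,u_3)=(3x^2-18x+18,\ \ x^2-4x+6,\ \ 3x^2-18).$$
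The second then becomes $4q_1(x)q_2(x)=dt^2$. The parameter $x=\infty$ gives no solution, because $d$ is not a square. ∎

## 3. The first descent

**Lemma 2.** *If $\left(\frac{13}p\right)=-1$, then $h\notin V_d$. Otherwise $V_d$ has a basis consisting of $h$ and the pairs in the appropriate one of the last two columns below. "Both" means the two pairs in the second column.*

| $d \bmod 24$ | allowed at $2$ | allowed at $2$ and $3$ | $d>0$ | $d<0$ |
|---|---|---|---|---|
| 1 | $(3,1),\ (-1,-2)$ | both | both | $(3,1)$ |
| 17 | $(3,1),\ (-1,-2)$ | $(-1,-2)$ | $(-1,-2)$ | none |
| 11 | $(3,-1),\ (-3,-2)$ | $(3,-1)$ | none | $(3,-1)$ |
| 19 | $(3,-1),\ (-3,-2)$ | $(-3,-2)$ | $(-3,-2)$ | none |
| 5 | $(3,1),\ (1,-2)$ | $(1,-2)$ | none | $(1,-2)$ |
| 13 | $(3,1),\ (1,-2)$ | both | $(3,1)$ | both |
| 7 | $(3,-1),\ (1,-2)$ | $(1,-2)$ | none | $(1,-2)$ |
| 23 | $(3,-1),\ (1,-2)$ | both | $(3,2)$ | both |

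*Proof.* By (D2) and (D3), $V_d$ is the subgroup of $G=\langle-1,3\rangle\times\langle-1,2,13\rangle$ cut out by the places $p,13,2,3,\infty$. At each of these primes we exhibit as many independent classes as (D3) allows, and read off the condition on $(a,b)\in G$.

*At $p$.* The image is generated by $\delta T_1$ and $\delta T_2$. So the condition is that $a$ and $b$ are squares modulo $p$. This proves the first assertion. Now assume $\left(\frac{13}p\right)=1$, so that $d$ is a square in $\mathbb Q_{13}$.

*At $13$.* The point $T_2$ gives $(1,26)$, and $x=9d/4$ gives $(1,13)$. These generate all pairs $(1,b)$. Since $-1$ and $3$ are squares modulo $13$, there is no condition.

*At $2$.* The image is generated by $(3,d)$, $(-d,-26)$ and $h=(1,5)$, the last coming from $x=1/4$. The group $G$ injects into $(\mathbb Q_2^\times/\mathbb Q_2^{\times2})^2$. So the allowed subgroup is $\langle h,(3,d_4),(-d_8,-2)\rangle$, where $d_4\in\{\pm1\}$ and $d_8\in\{\pm1,\pm3\}$ are the residues of $d$ modulo $4$ and $8$. The second column lists generators modulo $h$.

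*At $3$.* The image is generated by $(3,d)$ and $(-1,1)$. The latter comes from $T_2$ if $d\equiv1\pmod3$, and from $x=-1$ otherwise. So the condition is $b\equiv1\pmod 3$ when $a=\pm1$, and $b\equiv d\pmod3$ when $a=\pm3$. This gives the third column.

*At $\infty$.* The condition is $ab>0$ if $d>0$, and $a>0$ if $d<0$. This gives the last two columns. Every entry there satisfies the condition at $p$, by quadratic reciprocity. ∎

Thus $\dim V_d$ is $1$ in case 1 of Theorem B, $3$ in cases 2 and 3, and $2$ in case 4.

## 4. The second descent for $p\equiv1\pmod{24}$

Let $d=\varepsilon p$ with $\varepsilon=\pm1$, $p\equiv1\pmod{24}$ and $\left(\frac{13}p\right)=1$. Then $-1,2,3,13$ and $\sqrt{-1}$ are all squares in $\mathbb F_p$.

The curve $A=E^{\varepsilon}$ has good reduction at $p$. A tilde will denote reduction. Let $\Gamma\subset A(\mathbb Q)$ be generated by
$$P_0=\begin{cases}(9/4,\ 117/8)&\text{if }\varepsilon=1,\\ (121/4,\ 429/8)&\text{if }\varepsilon=-1,\end{cases}\qquad P_1=(0,0),\qquad P_2=(-\varepsilon,0).$$
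Their classes are $h$, $(3,\varepsilon)$ and $(-\varepsilon,-26)$, which form a basis of $V_d$ by Lemma 2. So $\delta$ identifies $\Gamma/2\Gamma$ with $V_d$.

Let $P\in\Gamma$ and $\delta P=(a_1,a_2)$. The $a_i$ divide $78$, so they are squares modulo $p$. Hence $\tilde P$ has a half $\frac12\tilde P$ in $A(\mathbb F_p)$. Define
$$\chi_i(P)=\sqrt{a_i}\cdot\delta_i\big(\tfrac12\tilde P\big)\ \in\ \mathbb F_p^\times/\mathbb F_p^{\times2}=\{\pm1\}\qquad(i=1,2).$$
The first factor is well defined and multiplicative in $P$, because $-1,2,3,13$ are squares. So is the second, because two halves differ by an element of $\langle\tilde P_1,\tilde P_2\rangle$, on which $\delta$ is trivial. We obtain a homomorphism
$$\chi=(\chi_1,\chi_2):V_d\to\{\pm1\}^2.$$

**Lemma 3.** $W_d\subset\ker\chi$.

*Proof.* Suppose that $P\in\Gamma$ and $(x,y)\in E^d(\mathbb Q)$ have the same class $(a_1,a_2)$. Then $\operatorname{ord}_p x\le0$, since otherwise $x$ or $x+d$ would have valuation exactly $1$.

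Let $L=\mathbb Q(\sqrt p)$. Write a bar for conjugation, and reduce modulo the prime $(\sqrt p)$, whose residue field is $\mathbb F_p$. The point
$$Q=\left(\frac xp,\ \frac y{p\sqrt p}\right)\in A(L)$$
satisfies $\bar Q=-Q$ and $\tilde Q=O$. Over $L$ we have $\delta Q=\delta P$, so (D1) gives $P+Q=2R$ for some $R\in A(L)$. In particular $2\tilde R=\tilde P$.

The point $R+\bar R-P$ is killed by $2$. It reduces to $O$, since $R$ and $\bar R$ have the same reduction. Reduction is injective on $A[2]$, so
$$R+\bar R=P.$$

By (D2), we may represent $\delta_i(R)$ by some $\rho\in L^\times$ that is a unit at $(\sqrt p)$. Then $\rho\bar\rho/a_i$ is a rational number prime to $p$, and it is a square in $L$. Therefore
$$\rho\bar\rho=a_in^2\qquad\text{for some rational } n>0.\tag{2}$$

Let $\ell$ be a prime that is a nonresidue modulo $p$. Then $\ell\nmid78$, and $\ell$ is inert in $L$ by quadratic reciprocity. So $\operatorname{ord}_\ell n=\operatorname{ord}_\ell\rho$, which is even by (D2). It follows that $n$ is a square modulo $p$.

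Reducing (2) gives $\tilde\rho=\pm n\sqrt{a_i}$. Since $\tilde\rho$ represents $\delta_i(\tilde R)=\delta_i(\frac12\tilde P)$, we conclude that $\chi_i(P)=1$. ∎

**Lemma 4.** *We have $\chi(P_1)=(1,\gamma)$ and $\chi(P_2)=(\gamma,1)$. Moreover $\chi(h)=(\alpha,\beta)$ if $d=p$, and $\chi(h)=(\alpha,1)$ if $d=-p$.*

*Proof.* By (D4),
$$\chi(P)=\big(\sqrt{a_1}\,(r+s)(r+t),\ \ \sqrt{a_2}\,(s+r)(s+t)\big).$$
Modulo squares this depends only on the ratios $r:s:t$. Substituting gives the following values.

| $P$ | $r:s:t$ | $\chi_1(P)$ | $\chi_2(P)$ |
|---|---|---|---|
| $P_1$ | $0:1:3\sqrt3$ | $9$ | $\sqrt\varepsilon\,(1+3\sqrt3)$ |
| $P_2$ | $1:0:\sqrt{-26}$ | $\sqrt{-\varepsilon}\,(1+\sqrt{-26})$ | $-26$ |
| $P_0$, $\varepsilon=1$ | $3:\sqrt{13}:3\sqrt{13}$ | $12(4+\sqrt{13})$ | $52(3+\sqrt{13})$ |
| $P_0$, $\varepsilon=-1$ | $11:3\sqrt{13}:\sqrt{13}$ | $(11+3\sqrt{13})(11+\sqrt{13})$ | $52(11+3\sqrt{13})$ |

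The first and third rows are as claimed. For the other two, use
$$2(1+3\sqrt3)(1+\sqrt{-26})=(1+3\sqrt3+\sqrt{-26})^2,$$
$$2(11+3\sqrt{13})=(3+\sqrt{13})^2,\qquad 2(11+\sqrt{13})(4+\sqrt{13})=3(5+\sqrt{13})^2.\qquad∎$$

## 5. One Hilbert symbol

**Lemma 5.** *Let $d=-p$ with $p\equiv1,3\pmod8$. For $(x,y)\in H^d(\mathbb Q_v)$ with $y\ne0$, the Hilbert symbol $(-2,q_1(x))_v$ equals $1$ if $v\ne2$, and $\left(\frac{-1}p\right)$ if $v=2$.*

*Proof.* We use the identity
$$2q_1-q_2=(x-2)^2+2.\tag{3}$$
At $v=\infty$ we have $q_1q_2<0$, so (3) forces $q_1>0$. At $v=3$ and $v=p$, the number $-2$ is a square.

At any other prime $v$, write $x=m/n$ with $m,n\in\mathbb Z_v$ coprime, and put $N_j=n^2q_j(x)$. Then $N_1N_2$ is $d$ times a square. The resultant of $q_1$ and $q_2$ is $27$, so $N_1$ and $N_2$ are coprime and $N_1$ has even valuation. This settles odd $v$.

Let $v=2$. For odd $u$, we have $(-2,u)_2=1$ exactly when $u\equiv1,3\pmod8$. The number $N_1$ is odd, and there are two cases.

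- If $m$ is odd, then $N_2$ is odd, so $N_2\equiv-pN_1\pmod 8$. By (3), $(2+p)N_1\equiv(m-2n)^2+2n^2\pmod8$.
- If $m$ is even, then $N_2/4$ is odd, so $N_2/4\equiv-pN_1\pmod8$. By (3), $(1+2p)N_1\equiv n^2+2(m/2-n)^2\pmod8$.

Each right-hand side is $1$ or $3$ modulo $8$. So $(-2,N_1)_2$ equals $(-2,2+p)_2$ or $(-2,1+2p)_2$, and both of these equal $\left(\frac{-1}p\right)$. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem B.* By Lemma 1 we must decide whether $h\in W_d$. Lemma 2 rules this out if $\left(\frac{13}p\right)=-1$. Otherwise we treat the four cases in turn.

1. Here $V_d=\langle h\rangle$, so (1) gives $W_d=V_d$.
2. By Lemma 4, condition $(*)$ says that $h\in\ker\chi$. This is necessary by Lemma 3. If also $\gamma=-1$, then $\chi$ is surjective, so $\ker\chi=\langle h\rangle$. By (1), $W_d$ is nonzero. Lemma 3 then gives $W_d=\langle h\rangle$.
3. By Lemma 5, a rational point would violate the product formula for Hilbert symbols.
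4. Here $\dim V_d=2$. If $h\in W_d$, then (1) gives $\dim W_d=2$. ∎

*Proof of Theorem A.* The primes in case 2 are those that split completely in $K=\mathbb Q(\sqrt{-1},\sqrt2,\sqrt3,\sqrt{13})$. We claim that
$$4+\sqrt{13},\qquad 3+\sqrt{13},\qquad 1+3\sqrt3$$
are independent in $K^\times/K^{\times2}$.

If an element of $\mathbb Q(\sqrt3,\sqrt{13})$ becomes a square in $K$, then it is $\pm1$ or $\pm2$ times a square. So it has the same sign in all four real embeddings. Our first number is totally positive, the second has the sign of $\sqrt{13}$, and the third has the sign of $\sqrt3$. Hence the only nonempty product that could be a square in $K$ is $4+\sqrt{13}$. It would then be a rational multiple of a square in $\mathbb Q(\sqrt{13})$, which is impossible because its norm is $3$. This proves the claim.

By Chebotarev's theorem, $(\alpha,\beta,\gamma)$ is therefore equidistributed in $\{\pm1\}^3$.

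Fixing the sign of $d$, the class of $p$ modulo $24$, and the condition $\left(\frac{13}p\right)=1$ gives a set of signed primes of density $1/32$. Now apply Theorem B.

- Case 1 contributes $5/32=40/256$.
- In case 2, condition $(*)$ holds with density $\frac1{32}\left(\frac14+\frac12\right)=\frac6{256}$, and half of these $d$ have $\gamma=-1$. So this case contributes between $3/256$ and $6/256$.
- Case 3 contributes nothing, and case 4 contributes density zero by (R).

The totals are $43/256$ and $46/256$. ∎

## 7. The other formulations in [K]

This section is not needed for Theorems A and B.

### Splitting conditions

Corollary 1.2 of [K] states the sufficient condition in case 2 of Theorem B using the quadratic characters of
$$4+\sqrt{13},\qquad 4+2\sqrt{13},\qquad 3(1+\sqrt{13})(3+\sqrt{13}),\qquad 8(1+\sqrt3)(4+2\sqrt3).$$
It asks that the last be a nonresidue, and that the first two (if $d>0$) or the third (if $d<0$) be residues.

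These four characters are $\alpha,\beta,\alpha,\alpha\gamma$. Indeed, the last two numbers equal $12(4+\sqrt{13})$ and $8(1+\sqrt3)^3$, and
$$(4+2\sqrt{13})(3+\sqrt{13})=(5+\sqrt{13})^2,$$
$$1+3\sqrt3=(1+\sqrt3)(4-\sqrt3),\qquad 2(4-\sqrt3)(4+\sqrt{13})=(4-\sqrt3+\sqrt{13})^2.$$
So the hypotheses of that corollary are exactly $(*)$ and $\gamma=-1$. Moreover $H^d(\mathbb Q)$ is infinite once it is nonempty, because $h\in W_d$ forces positive rank. This is what the application to Diophantine quintuples in [K] requires.

### The Cassels–Tate pairing

The set $T$ of [K] consists of the $d$ in cases 2 and 3 of Theorem B. Theorem 1.1 of [K] involves four further curves $y^2=g(x)$, whose classes we first identify.

We use the classical formula for the class of a quartic $g=g_0x^4+g_1x^3+g_2x^2+\cdots$; see [F, §§2–3]. If the usual invariants of $g$ are $(I,J)=(703\lambda^2,-37100\lambda^3)$, then $y^2=g(x)$ is a 2-covering of $E^\lambda$. Its class has components
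$$z_i=g_1^2+4g_0\lambda e_i-\tfrac83g_0(g_2+14\lambda),$$
where a zero component is replaced by the product of the other two. Twisting by $d$ multiplies $\lambda$ by $d$ and each $z_i$ by $d^2$, so it preserves the class.

| curve | $g$ | $\lambda$ | $z_i$ | class |
|---|---|---|---|---|
| $H$ | $x^4+x^3-17x^2+6x+36$ | $1$ | $9+4e_i$ | $h$ |
| $H_1$ | $4x^4-56x^2+169$ | $4$ | $64e_i$ | $(3,1)$ |
| $H_2$ | $18x^4-24x^3-32x^2+40x+34$ | $4$ | $288(e_i-2)$ | $(-1,-2)$ |
| $F_1$ | $11x^4+12x^3+56x^2+24x+68$ | $-4$ | $144-176e_i$ | $(1,-2)$ |
| $F_2$ | $x^4+56x^2+676$ | $-4$ | $-16e_i$ | $(3,-1)$ |

We write the Cassels–Tate pairing $\langle\ ,\ \rangle$ on the 2-Selmer group with values $\pm1$, and put $\text{Ш}=\text{Ш}(E^d)$.

**Theorem C** (Kazalicki [K, Theorem 1.1]). *Let $d\in T$. Assume (P) for $E^d$, and that $\text{Ш}[2]\ne2\text{Ш}[4]$.*

- *(a) If $d<0$ and $d\equiv1\pmod4$, then $\langle H^d,F_1^{-d}\rangle=-1$. In particular $H^d$ is nontrivial in $\text{Ш}$.*
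- *(b) If $d<0$ and $d\equiv3\pmod4$, then $H^d$ is nontrivial in $\text{Ш}$ if and only if $\langle H^d,F_2^{-d}\rangle=-1$.*
- *(c) If $d>0$, then $H^d$ is nontrivial in $\text{Ш}$ if and only if $\langle H^d,H_1^d\rangle=-1$ or $\langle H^d,H_2^d\rangle=-1$.*

*Proof.* The pairing is bilinear and alternating, and it kills $\delta E^d(\mathbb Q)$. It is trivial exactly when $\text{Ш}[2]=2\text{Ш}[4]$; see [C].

We also use the following case of its definition [F, §4 and Lemma 5.1]. Let $C$ be an everywhere locally soluble 2-covering. Let $\varphi\in\mathbb Q(C)^\times$ have divisor $2D$, where $[D]=T_1$. If $(1,b)$ is a Selmer class, then
$$\langle C,(1,b)\rangle=\prod_v\,(b,\varphi(M_v))_v$$
for any points $M_v\in C(\mathbb Q_v)$ outside the support of $D$.

On $H^d$ we have $\operatorname{div}q_1=2D$ with $D\sim B'-B$, where $B$ and $B'$ are the two zeros of $q_1$. The class of $H^d$ is given by the cocycle $\sigma\mapsto[\sigma B-B]$, which equals $[D]$ when $\sigma$ moves $\sqrt{13}$ and is zero otherwise. This class is $(1,13)$, so $[D]=T_1$. For negative $d\in T$, Lemma 5 now gives
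$$\langle H^d,F_1^{-d}\rangle=\left(\frac{-1}p\right).\tag{4}$$
This proves (a).

By hypothesis, the pairing is a nontrivial alternating form on the three-dimensional space $V_d$. Its radical is therefore a line. This line contains $W_d$, which is nonzero by (1), so it equals $W_d$. Hence $H^d$ is nontrivial in $\text{Ш}$ exactly when it pairs nontrivially with some basis vector of $V_d$.

By Lemma 2, a basis is $H^d,H_1^d,H_2^d$ in case (c), and $H^d,F_1^{-d},F_2^{-d}$ in case (b). In case (b) the pairing (4) is trivial. This proves (b) and (c). ∎
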